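\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath}
\usepackage[margin=1.15in]{geometry}
\usepackage{hyperref}

\newcommand{\mbZ}{\mathbb{Z}}
\newcommand{\mbQ}{\mathbb{Q}}
\newcommand{\mbF}{\mathbb{F}}
\newcommand{\mbP}{\mathbb{P}}
\newcommand{\mcO}{\mathcal{O}}
\newcommand{\red}{\mathrm{red}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\Der}{Der}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\td}{td}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\begin{document}
\title[The exact range of Kawamata-Viehweg vanishing]{The exact range of Kawamata-Viehweg Vanishing for del Pezzo Surfaces over imperfect fields}
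\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that a regular del Pezzo surface $X$ over any field of positive characteristic satisfies Kawamata-Viehweg vanishing if and only if $H^1(X,\mcO_X)=0$ and $K_X^2\leq 9$. We also list the ways in which the vanishing can fail on a del Pezzo surface with canonical singularities. If $H^1(X,\mcO_X)=0$, the first cohomology group has dimension at most $5$ in characteristic $2$ and at most $2$ in characteristic $3$. Both bounds are attained.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}
Let $X$ be a normal projective surface over a field $k=H^0(X,\mcO_X)$ of characteristic $p>0$, and put $q=h^1(X,\mcO_X)$. We call a $\mbZ$-divisor $D$ \emph{adjoint} if $D-(K_X+\Delta)$ is nef and big for some KLT pair $(X,\Delta\geq 0)$. We say that \emph{Kawamata-Viehweg vanishing holds on $X$} if $H^i(X,\mcO_X(D))=0$ for all $i>0$ and all adjoint $D$. For $p>3$, Das \cite{Das21} proved that it holds on regular del Pezzo surfaces, and that it holds for effective $D$ on KLT surfaces with $-K_X$ ample and Cartier. For $p>5$ it holds on every surface of del Pezzo type, by Arvidsson, Bernasconi and Lacini \cite{ABL22} over perfect fields and by Bhutani \cite{Bhu25} in general.

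There are counterexamples in small characteristic. Over algebraically closed fields, Cascini and Tanaka \cite{CT19} found one with canonical singularities for $p=2$, and Kawakami and Nagaoka \cite{KN22} showed that Kodaira vanishing for $\mbZ$-divisors fails on such del Pezzo surfaces only if $p=2$. Over imperfect fields of characteristic $2$, Schr\"oer \cite{Sch07} and Maddock \cite{Mad16} found weak del Pezzo and regular del Pezzo surfaces with $q>0$. Vanishing theorems for Cartier divisors in small characteristic were proved in \cite{BM24} and, for geometrically integral surfaces with $q=0$, in \cite{BT24}. The work closest to ours is the recent paper of Tanaka \cite{Tan26}. He describes the regular del Pezzo surfaces with $q>0$ by means of torsors and shows that they are unbounded for $p=2,3$. He also treats surfaces with $-K_X\equiv 2A$ for an ample Cartier divisor $A$, and exhibits a regular one with $K_X^2=16$, $q=0$ and $h^1(X,-A)=1$.

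In this article we remove the assumption on $p$ from both parts of the theorem of Das, and replace it by conditions which are necessary and sufficient. We also treat non-effective divisors on singular surfaces.

\begin{theorem}[Theorem \ref{thm:main}]\label{thm:intro}
Let $X$ be a normal projective surface over an arbitrary field $k=H^0(X,\mcO_X)$ of characteristic $p>0$, and let $D$ be an adjoint divisor.
\begin{enumerate}
\item Let $X$ be a regular del Pezzo surface. Then Kawamata-Viehweg vanishing holds on $X$ if and only if
\[ q=0\quad\text{and}\quad K_X^2\leq 9. \]
If $q=0$ and $K_X^2>9$, then $p=2$ and $K_X^2\in\{12,16\}$. In all cases $h^1(X,D)\leq\max\{1,q\}$.
\item If $X$ is of del Pezzo type and $D\geq 0$, then $h^1(X,D)\leq q$. Thus the vanishing holds for all effective adjoint divisors if and only if $q=0$.
\item If $X$ has canonical singularities and $-K_X$ is nef and big, then
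\[
h^1(X,D)\leq\begin{cases}0&\text{if } p\geq 5,\\ \max\{2,q\}&\text{if } p=3,\\ 5&\text{if } p=2 \text{ and } q=0.\end{cases}
\]
\end{enumerate}
\end{theorem}

The degrees $12$ and $16$ both occur, and the values $2$ and $5$ are attained with $q=0$ and $-K_X$ ample (Section \ref{sec:examples}). We also find a geometrically integral counterexample with canonical singularities and $q=0$ over $\mbF_3(\alpha)$. So the theorem of Kawakami and Nagaoka does not extend to function fields of curves in characteristic $3$. It does extend to every field of characteristic $3$ if $q=0$ and the singular points have separable residue fields (Corollary \ref{cor:separable}).

Parts (1) and (3) rest on Theorem \ref{thm:list}. It says that, after an MMP, every counterexample is of one of nine types, described by a purely inseparable cover of degree $p$. This is a list of types and not of isomorphism classes, and for two of the types we only bound $h^1$. The use of such covers goes back to Ekedahl \cite{Eke88} and Koll\'ar \cite[II.6]{Kol96}, and over imperfect fields to \cite{Mad16, PW22}. The types which occur on regular surfaces correspond to the torsors in \cite{Tan26}. To reach Weil divisors we use the symmetry $D\mapsto K_X-D$. The bounds on the degree, and the necessity of $K_X^2\leq 9$, come from the Riemann-Roch theorem on the possibly non-reduced scheme $X_{\bar k}$.

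\section{Preliminaries}
Throughout, $k$ is a field of characteristic $p>0$ and $X$ is a normal projective surface with $H^0(X,\mcO_X)=k$. Dimensions and intersection numbers on $X$ are taken over $k$. We write
\[ H=-K_X,\qquad d=K_X^2,\qquad q=h^1(X,\mcO_X), \]
and $h^i(D)$, $\chi(D)$ for the invariants of $\mcO_X(D)$. The pullback of $D$ to $W$ is denoted by $D_W$. A sheaf is \emph{acyclic} if all its cohomology groups, including $H^0$, vanish.

\begin{definition}
The surface $X$ is \emph{of del Pezzo type} if $-(K_X+\Theta)$ is ample for some KLT pair $(X,\Theta\geq0)$. It is a \emph{canonical del Pezzo} (resp.\ \emph{canonical weak del Pezzo}) surface if it has canonical singularities and $H$ is ample (resp.\ nef and big). It is a \emph{regular del Pezzo} surface if it is regular and $H$ is ample.
\end{definition}

\begin{remark}
Canonical weak del Pezzo surfaces are of del Pezzo type, and $H$ is Cartier on them \cite[Theorem 2.29]{Kol13}. The KLT normal del Pezzo surfaces of \cite{Das21} are exactly the canonical del Pezzo surfaces. A surface of del Pezzo type is $\mbQ$-factorial, and its cone of curves is spanned by finitely many rays, all contractible \cite{Tan18a}. Base change to the separable closure of $k$ preserves all these notions, adjoint divisors, and the numbers $h^i(D)$.
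\end{remark}

\subsection{Riemann-Roch} Serre duality gives $h^i(D)=h^{2-i}(K_X-D)$ for every $\mbZ$-divisor $D$. In particular $h^2(D)=0$ if $D$ is adjoint. If $N$ is Cartier, then
\begin{equation}\label{eqn:rr}
\chi(D+N)=\chi(D)+\tfrac12N\cdot(N+2D-K_X).
\end{equation}
This follows from Riemann-Roch for $\lfloor\sigma^*D\rfloor$ on a resolution $\sigma$, since the length of $R^1\sigma_*$ is unchanged by twisting with $\sigma^*N$. If $K_X$ is Cartier, duality and \eqref{eqn:rr} give
\begin{equation}\label{eqn:odd}
\chi(L)-\chi(-L)=H\cdot L\qquad\text{for every $\mbZ$-divisor $L$.}
\end{equation}
If $S$ is a projective local complete intersection scheme over a field, possibly non-reduced, with virtual tangent bundle $T\in K^0(S)$, then every vector bundle $\mathcal E$ satisfies \cite[Corollary 18.3.1]{Ful98}
\begin{equation}\label{eqn:lci}
\chi(S,\mathcal E)=\int \ch(\mathcal E)\td(T)\cap[S].
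\end{equation}

\subsection{Inseparable base change}\label{sbs:base-change} Let $k'/k$ be a field extension and $Y$ the normalization of $(X_{k'})_{\red}$. Then there is an effective $\mbZ$-divisor $C$ with
\[ K_Y+(p-1)C\sim (K_X)_Y, \]
and $C\neq0$ if $X_{k'}$ is not normal. This is \cite[Theorem 3.16]{Tan21}, which builds on \cite{Tan18b, PW22}. Recall that $X$ is geometrically normal if and only if $X_{k^{1/p}}$ is normal. If $k'/k$ is purely inseparable, then $\rho(Y)=\rho(X)$ \cite[Proposition 2.4]{Tan18b}.

\subsection{Cones and ruled surfaces}\label{sbs:cones} For $n\geq1$, the class group of $\mbP(1,1,n)$ is generated by $\mcO(1)$, and we say that $\mcO(j)$ has degree $j$. It is Cartier if and only if $n\mid j$, and the canonical class is $\mcO(-n-2)$. We have $H^1(\mcO(j))=0$ for all $j$, and $\mcO(-j)$ is acyclic for $0<j<n+2$. On the Hirzebruch surface $\Sigma_n$ we denote by $E$ a section with $E^2=-n$ and by $F$ a fiber.

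\section{Lemmas and Propositions}
We begin with a variant of the reduction used in \cite{Das21} and with the case of effective divisors. The remaining results prepare for the general case.

\begin{lemma}\label{lem:mmp}
Let $X$ be of del Pezzo type and $D$ adjoint. Let $f:X\to X'$ be obtained by successively contracting curves of negative self-intersection on which the image of $D$ has degree $\leq0$, until none is left. Put $D'=f_*D$.

Then $X'$ is of del Pezzo type with the same $q$, the divisor $D'$ is adjoint, and $h^i(D)=h^i(D')$ for all $i$. If $X$ is a regular, canonical, or canonical weak del Pezzo surface, then so is $X'$. If $h^1(D)\neq0$, then one of the following holds:
\begin{enumerate}
\item[(N)] $D'$ is nef, and positive on every curve of negative self-intersection;
\item[(A)] $\rho(X')=1$, and $-D'$ and $D'-K_{X'}$ are ample.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $g:X\to X_1$ contract a curve $C$ with $D\cdot C\leq0$. Then $(K_X+\Delta)\cdot C\leq0$, so $(X_1,g_*\Delta)$ is KLT and $g_*D$ is adjoint. Likewise $X_1$ is of del Pezzo type. If $K_X\cdot C\leq 0$ then $g$ preserves canonical singularities, and if $K_X\cdot C<0$ it preserves regularity. Since $D\geq g^*g_*D$, we have $g_*\mcO_X(D)=\mcO_{X_1}(g_*D)$. Kawamata-Viehweg vanishing holds for morphisms from surfaces with image of positive dimension \cite[Theorem 3.3]{Tan18a}, so $R^1g_*\mcO_X(D)=0$. Hence the numbers $h^i(D)$ are preserved. The same applies to the adjoint divisor $0$.

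If $D'$ is not nef, a $D'$-negative extremal ray gives a contraction $g$ to a curve or to a point. In the first case $g_*\mcO_{X'}(D')=R^1g_*\mcO_{X'}(D')=0$, so $h^1(D')=0$. The second case is (A).
\end{proof}

The next proof is a form of Ramanujam's connectedness argument \cite{Ram72}; compare \cite{Eno23}.

\begin{proposition}\label{pro:effective}
Let $X$ be of del Pezzo type and $D\geq0$ adjoint. Then $h^1(D)\leq q$.
\end{proposition}

\begin{proof}
By Lemma \ref{lem:mmp} we may assume that $D$ is nef. Choose a KLT pair $(X,\Theta)$ with $-(K_X+\Theta)$ ample. As $t$ goes from $0$ to $1$, the divisor $\lceil tD-\Theta\rceil$ increases from $0$ to $D$. It jumps immediately after finitely many values $t$, each time by the sum of the components of $D$ which have integral coefficient in $tD-\Theta$. Add these components one at a time. We get a chain from $0$ to $D$ with steps from $G$ to $G+C$, where $C$ is prime and $G=tD-\Theta+R$ for some $R\geq0$ not containing $C$. For $N=K_X-G$ we have
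\[ N\cdot C=(K_X+\Theta)\cdot C-tD\cdot C-R\cdot C<0. \]
The sheaf $\mathcal Q=\mcO_X(N)/\mcO_X(N-C)$ is torsion free of rank one on $C$. If $m>0$ and $mN$ is Cartier, the $m$-th power of a non-zero section of $\mathcal Q$ is a non-zero section of $\mcO_X(mN)|_C$, which has negative degree. So $H^0(\mathcal Q)=0$, and $H^1(X,N-C)$ injects into $H^1(X,N)$. Altogether $h^1(K_X-D)\leq h^1(K_X)$, and we conclude by duality.
\end{proof}

\begin{lemma}\label{lem:noether}
Let $X$ have canonical singularities. Let $\mu$ be the length of $X_{\bar k}$ at its generic point, which is a power of $p$, and let $Y$ be the normalization of $(X_{\bar k})_{\red}$. Then $d=\mu H_Y^2$, and $\mu$ divides $12\chi(\mcO_X)$.
\end{lemma}

\begin{proof}
We have $[X_{\bar k}]=\mu[(X_{\bar k})_{\red}]$, which gives the first claim. The singular points of $X$ are rational double points, so they have embedding dimension $3$ \cite[\S\S23--24]{Lip69}. Hence $X$ and $X_{\bar k}$ are local complete intersections. By \eqref{eqn:lci},
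\[ 12\chi(\mcO_X)=\mu\int \bigl(c_1(T)^2+c_2(T)\bigr)\cap[(X_{\bar k})_{\red}], \]
and the integral is an integer.
\end{proof}

The following lemma is classical.

\begin{lemma}\label{lem:polarized}
Let $W$ be a normal projective surface over an algebraically closed field, and $A$ a nef and big Cartier divisor with $(K_W+A)\cdot A<0$. Let $V$ be the minimal resolution of $W$. Then $A_V$ is the pullback of a divisor $A_0$ under a birational morphism $V\to V_0$, where $(V_0,A_0)$ is $(\mbP^2,\mcO(1))$, $(\mbP^2,\mcO(2))$, or $(\Sigma_n,E+aF)$ with $a\geq\max\{n,1\}$ and $(n,a)\neq(1,1)$. If $A$ is ample, then $(W,A)$ is one of
\[ (\mbP^2,\mcO(2)),\qquad (\mbP(1,1,n),\mcO(n))\ \ (n\geq1),\qquad (\Sigma_n,E+aF)\ \ (a>n). \]
\end{lemma}

\begin{proof}
Obtain $V_0$ by contracting $A$-trivial $(-1)$-curves as long as possible. Since $(K_{V_0}+A_0)\cdot A_0<0$, there is a $K_{V_0}$-negative extremal ray on which $K_{V_0}+A_0$ is negative. It is not spanned by a $(-1)$-curve. So either $V_0=\mbP^2$ and $\deg A_0\leq2$, or $V_0$ is a $\mbP^1$-bundle over a curve of genus $g$ and $A_0$ has degree one on the fibers. In the latter case $2g-2=(K_{V_0}+A_0)\cdot A_0<0$. This gives the first list. If $A$ is ample, then $V=V_0$, and $V\to W$ contracts exactly the $A_0$-trivial curves.
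\end{proof}

Next we recall the covers of \cite{Eke88} and \cite[II.6]{Kol96}, in a form valid for Weil divisors.

\begin{lemma}\label{lem:cover}
Let $M$ be a $\mbZ$-divisor and $\xi$ a non-zero element of the kernel of Frobenius $H^1(X,-M)\to H^1(X,-pM)$. Then $\xi$ gives a finite purely inseparable morphism $\pi:Z\to X$ of degree $p$ from an integral surface, with the following properties. Let $Z^\nu$ be the normalization of $Z$, let $k'=H^0(Z^\nu,\mcO_{Z^\nu})$, and let $W$ be the normalization of $(Z^\nu\times_{k'}\bar k)_{\red}$.
\begin{enumerate}
\item There is an effective $\mbZ$-divisor $B$ on $W$ with
\begin{equation}\label{eqn:canonical}
-K_W\sim B+H_W+(p-1)M_W.
\end{equation}
If $B=0$, then $Z$ is normal and $W=Z\times_{k'}\bar k$.
\item If $Z$ is normal and $N$ is a $\mbZ$-divisor on $X$, then $\pi_*\mcO_Z(N_Z)$ has an increasing filtration with successive quotients $\mcO_X(N+rM)$, $r=0,\dots,p-1$.
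\item If $M$ is not Cartier at $x$, then the point of $Z$ over $x$ has residue field $k(x)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Represent $\xi$ by a cocycle $(g_{ij})$ on an affine cover $(U_i)$, and write $g_{ij}^p=f_i-f_j$ with $f_i\in H^0(U_i,-pM)$. If one $f_i$ were a $p$-th power in $K(X)$, then all would be. Their roots would be sections of $\mcO_X(-M)$, and $\xi$ would vanish. So the elements $t_i=f_i^{1/p}$ generate the same extension of degree $p$ of $K(X)$, and $t_i-t_j=g_{ij}$. Inside this field the algebras
\[ \mathcal A|_{U_i}=\bigoplus_{r=0}^{p-1}\mcO_{U_i}(rM)\,t_i^r \]
agree on overlaps. Put $Z=\Spec_X\mathcal A$. It satisfies $S_2$.

Over the regular locus of $X$, the surface $Z$ is a hypersurface in an $\mathbb A^1$-bundle with relative canonical class $M$, and its normal bundle is $-pM$. So $\omega_Z$ is the pullback of $K_X-(p-1)M$ there. Normalizing subtracts the conductor, which is zero only if $Z$ is normal. Now (1) follows from Subsection \ref{sbs:base-change}.

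In (2), the sheaf equals $\bigoplus\mcO_{U_i}(N+rM)t_i^r$ on $U_i$, because both are reflexive and they agree on the regular locus. Filter it by the degree in $t_i$.

For (3), note that the local ring $\mathcal A_x$ is $\mbZ/p$-graded. A homogeneous unit of non-zero degree has a power of degree one, which would make $\mcO_X(M)_x$ free. So all summands with $r\neq0$ lie in the maximal ideal.
\end{proof}

\begin{proposition}\label{pro:large}
Let $k$ be separably closed. Let $X$ be a regular del Pezzo surface with $q=0$ and $d\geq10$ which has no curve of negative self-intersection. Then $d=16$ and $H\equiv2A$ for a Cartier divisor $A$. In particular $\chi(-A)=-1$.
\end{proposition}

\begin{proof}
The last claim follows from the others, as $\chi(-A)=1-d/8$.

\emph{Step 1: $\rho(X)\geq2$.} Then $\rho(X)=2$ and there are two fibrations $g_i:X\to C_i$. We have $H^1(C_i,\mcO_{C_i})=0$, so $-K_{C_i}$ has degree $2$. Put $F_i=g_i^*(-K_{C_i})$. The generic fibers are conics, so $H\cdot F_i=4$. Also $F_1\cdot F_2=2s$, where $s\geq1$ is the degree of $F_2$ on the generic fiber of $g_1$. Hence $H\equiv\frac2s(F_1+F_2)$ and $d=16/s$. Thus $s=1$, and we take $A=F_1+F_2$.

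\emph{Step 2: the normalized base change when $\rho(X)=1$.} A geometrically normal regular del Pezzo surface has $d\leq9$ \cite[Proposition 2.1]{BT24}, so $X$ is not geometrically normal. Let $Y_1$ and $Y$ be the normalizations of $(X_{k^{1/p}})_{\red}$ and $(X_{\bar k})_{\red}$. Since $K(Y_1)^p\subset K(X)$, we have $H^0(\mcO_{Y_1})=k^{1/p}$. By Subsection \ref{sbs:base-change},
\[ K_Y+(p-1)\bigl((B_1)_Y+B_2\bigr)\sim-H_Y, \]
where $B_1\neq0$ is effective on $Y_1$, and $B_2$ is effective on $Y$ and non-zero unless $Y=Y_1\times_{k^{1/p}}\bar k$. By Lemma \ref{lem:polarized}, $(Y,H_Y)$ is $(\mbP(1,1,n),\mcO(n))$ with $p\leq3$, or $(\mbP^2,\mcO(2))$ with $p=2$. By Lemma \ref{lem:noether}, $d=\mu H_Y^2$, where $\mu\mid4$ if $p=2$ and $\mu\mid3$ if $p=3$.

Suppose we are in the first case. Then $d\geq10$ gives $n>p$. We claim that $\mcO_Y(1)$ is the pullback of a $\mbZ$-divisor on $Y_1$. If $B_2\neq0$, then $B_1$ is such a divisor. If $B_2=0$, then $H$ embeds $Y_1$ as a form of the cone over a rational normal curve of degree $n\geq3$. Smooth rational points are dense in $Y_1$, and the tangent planes at two general ones meet exactly in the vertex. So the vertex is rational, and the ruling through a smooth rational point is defined over $k^{1/p}$. This proves the claim. The Frobenius morphism of $Y_1$ factors through the regular surface $X$, so $p$ times any $\mbZ$-divisor on $Y_1$ is Cartier. Hence $n\mid p$, a contradiction.

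Therefore $p=2$, $(Y,H_Y)=(\mbP^2,\mcO(2))$, $\mu=4$ and $d=16$. Moreover $B_2=0$, so $Y_1\cong\mbP^2_{k^{1/2}}$. Choose a finite subextension $k'$ of $k^{1/2}/k$ such that the normalization $V$ of $(X_{k'})_{\red}$ is $\mbP^2_{k'}$. The morphism $\psi:V\to X$ is finite and flat, of degree $2^r$ say. Computing $H_V^2$ gives $[k':k]=2^{r+2}$.

\emph{Step 3: Chern classes.} Both surfaces are regular and $\mcO_V^2\subset\mcO_X$. By the theorem of Kimura and Niitsuma \cite{KiN82}, $\mcO_V$ locally has a $2$-basis over $\mcO_X$. So $\mathcal G=\Omega_{V/X}$ is locally free of rank $r$, and the powers of the diagonal ideal filter $\psi^*\psi_*\mcO_V$ with quotients $\bigwedge^i\mathcal G$. Regard the Chern classes $c_1,c_2$ of $\mathcal G$ as integers, and let $h$ be the class of a line. Then
\[ \ch(\psi^*\psi_*\mcO_V)=2^r\Bigl(1+\frac{c_1}{2}h+\frac{c_1^2-c_2}{4}h^2\Bigr). \]
The $k$-degree of a zero-cycle on $X$ is four times the $k'$-degree of its pullback. Apply \eqref{eqn:lci} to $\psi_*\mcO_V(2j)=\psi_*\mcO_V\otimes\mcO_X(jH)$, use $\chi(\mcO_X)=1$, and divide by $2^r$. For all $j$ we obtain
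\[ 4(j+1)(2j+1)=1+(c_1^2-c_2)+2c_1(2j+1)+8j^2+8j. \]
Hence $c_1=1$ and $c_2=0$, and so $\chi(V,\mathcal G^\vee)=r-1$ over $k'$.

Since $K(V)=k'K(X)$, the differentials of the elements of $k'$ generate $\mathcal G$ generically. So $\mathcal G$ restricts to $\mcO(1)\oplus\mcO^{r-1}$ on a general line, and $H^2(\mathcal G^\vee)=H^0(\mathcal G(-3))^*=0$. Thus $\mathfrak g=H^0(V,\mathcal G^\vee)$ has dimension at least $r-1$ over $k'$.

\emph{Step 4: descent.} The space $\mathfrak g$ consists of the $\mcO_X$-derivations of $\mcO_V$, so it is closed under brackets and squares. It acts faithfully on $k'$, because $K(V)=k'K(X)$. By Jacobson's Galois correspondence, $\mathfrak g=\Der_{k_0}(k')$ for a field $k\subset k_0\subset k'$ with $[k':k_0]=2^{\dim\mathfrak g}$. By Cartier descent, $V_0=\Spec_X\mcO_V^{\mathfrak g}$ satisfies $V_0\times_{k_0}k'=V$. As $k_0$ is separably closed, $V_0\cong\mbP^2_{k_0}$.

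The morphism $\psi_0:V_0\to X$ has degree at most $2$, and it is not an isomorphism since $d=16$. So it is a flat double cover, and $K_{V_0}\sim\psi_0^*(K_X-A)$ for $A=\det\psi_{0*}\mcO_{V_0}$. Hence $\psi_0^*A=\mcO(1)$ and $H\equiv2A$.
\end{proof}

\section{Main Theorem}
By Lemma \ref{lem:mmp}, the next theorem accounts for every failure of Kawamata-Viehweg vanishing on a canonical weak del Pezzo surface. In case (A), the divisor $K_X-D$ also satisfies (A) and has the same $h^1$, so we may assume that $2D-K_X$ is nef.

\begin{theorem}\label{thm:list}
Let $X$ be a canonical weak del Pezzo surface over a separably closed field. Let $D$ be a $\mbZ$-divisor with $h^1(D)\neq0$ which satisfies \textup{(N)}, or satisfies \textup{(A)} with $2D-K_X$ nef. Put $L=D-K_X$. Then every non-zero class in $H^1(X,-L)$ is killed by Frobenius, and its cover from Lemma \ref{lem:cover} belongs to one of the rows below. The last two columns apply when $q=0$.
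\[
\begin{array}{c|c|c|c|c|c|c||c|c}
 &p&D\equiv&W&H_W&L_W&B&d\text{ divides}&h^1(D)\\ \hline
(1)&3&0&\mbP^2&1&1&0&3&(d+1)/2\\
(2)&3&K_X/2&\mbP(1,1,2)&2&1&0&6&(d+2)/4\\ \hline
(3)&2&-K_X&\mbP^2&1&2&0&4&1\\
(4)&2&0&\mbP^1\times\mbP^1&(1,1)&(1,1)&0&8&1\\
 & & &\mbP(1,1,2)&2&2&0&8&1\\
(5)&2&0&\mbP^2&1&1&1&4&\leq d+1\\
(6)&2&K_X/2&\mbP^2&2&1&0&16&1\\
 & & &\mbP(1,1,4)&4&2&0&16&1\\
(7)&2&K_X/2&\mbP(1,1,2)&2&1&1&8&\leq d/2\\
(8)&2&K_X/3&\mbP(1,1,3)&3&2&0&12&1\\
(9)&2&(D_W=F)&\Sigma_1&E+F&E+2F&0&4&1
\end{array}
\]
Integers in the columns $H_W$, $L_W$, $B$ are degrees. The divisor $H$ is ample except in row \textup{(9)}. Whenever $p=2$ and $B=0$, we have $h^1(D)=1$ and $h^0(D)=q$, with no assumption on $q$.
\end{theorem}

\begin{proof}
The divisor $L$ is ample. Indeed, in case (N) it is nef and big, and positive on all curves of negative self-intersection. So $H^1(X,-p^eL)=0$ for $e\gg0$, by duality and Serre vanishing. Given $0\neq\xi\in H^1(X,-L)$, let $e\geq0$ be maximal such that the $e$-th Frobenius image of $\xi$ is non-zero. Apply Lemma \ref{lem:cover} to this image, with $M=p^eL$. By \eqref{eqn:canonical}, Lemma \ref{lem:polarized} applies to $(W,H_W)$.

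\emph{Case} (A). Here $H_W=L_W+(-D_W)$ is a sum of two ample $\mbZ$-divisors. This rules out $\Sigma_n$, where $H_W\cdot F=1$. For $(\mbP^2,\mcO(2))$, equation \eqref{eqn:canonical} reads $\deg B+(p-1)p^e=1$, which gives row (6). For $(\mbP(1,1,n),\mcO(n))$, put $l=\deg L_W$. Then
\[ \deg B+(p-1)p^el=2,\qquad l<n\leq2l, \]
where the last inequality says that $2D-K_X$ is nef. The solutions with $e=0$ are rows (2), (6), (7) and (8). The only other solution has $p=2$, $e=1$, $n=2$ and $B=0$.

\emph{Case} (N) \emph{with $H$ ample.} Rewrite \eqref{eqn:canonical} as
\begin{equation}\label{eqn:nef}
-K_W-2H_W\sim B+N_W,\qquad N=\bigl((p-1)p^e-1\bigr)H+(p-1)p^eD.
\end{equation}
The divisor $N$ is nef, so $-K_W-2H_W$ is pseudo-effective. In the three cases of Lemma \ref{lem:polarized} this class is $\mcO(-1)$, $\mcO(2-n)$ and $(n+2-2a)F$. Hence $(W,H_W)$ is a quadric with its hyperplane class, or $(\mbP^2,\mcO(1))$. For a quadric we get $B=0$ and $N\equiv0$, which is row (4). For the plane we get
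\[ \deg B+(p-1)p^e(1+\deg D_W)=2. \]
The solutions with $e=0$ are rows (1), (3) and (5). The only other solution has $p=2$, $e=1$ and $B=0$.

\emph{Case} (N) \emph{with $H$ not ample.} There is a curve of negative self-intersection, so $D\not\equiv0$, and $D\cdot H>0$ by the Hodge index theorem. Then \eqref{eqn:nef} gives $(K_W+2H_W)\cdot H_W<0$. In Lemma \ref{lem:polarized} this forces $(V_0,A_0)=(\mbP^2,\mcO(1))$. On the minimal resolution $V$ we have
\[ H_V-K_{V/\mbP^2}=-K_V-2H_V\equiv B'+N_V \]
for an effective $\mbQ$-divisor $B'$ whose image on $W$ is $B$. The left side has intersection number $1$ with $H_V$, and $N_V\cdot H_V$ is a positive integer. So $B'$ is exceptional over $\mbP^2$.

Suppose that $V\to\mbP^2$ involves at least two blow-ups, and push the last relation forward to the second one. The left side becomes the class of the strict transform $\ell$ of the line through the two, possibly infinitely near, centers. The right side is non-negative on $\ell$, while $\ell^2=-1$. This is a contradiction. As $H$ is not ample, we conclude that $W=V=\Sigma_1$ and $B+N_W\equiv F$, with $B$ a multiple of $E$. Intersecting with $F$ gives $B=0$ and $(p-1)p^e=1$. This is row (9).

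\emph{Exclusion of $e=1$.} In both solutions with $e=1$ we have $Z\times_{k'}\bar k=\mbP(1,1,n)$, so $H^1(Z,-L_Z)=0$. The $p$-th power map $\mcO_X(-L)\to\mcO_X(-pL)$ factors through $\pi_*\mcO_Z(-L_Z)$. Hence it kills $\xi$, contrary to $e=1$.

\emph{Cohomology when $B=0$.} In each such row $\mcO_W(-L_W)$ is acyclic, and hence so is $\pi_*\mcO_Z(-L_Z)$. If $p=2$, the sequence
\[ 0\to\mcO_X(-L)\to\pi_*\mcO_Z(-L_Z)\to\mcO_X\to0 \]
gives $h^1(D)=h^1(-L)=1$ and $h^0(D)=h^2(-L)=q$. If $p=3$, we get $\chi(-L)+\chi(\mcO_X)+\chi(L)=0$. By \eqref{eqn:odd} this means
\begin{equation}\label{eqn:three}
-2\chi(D)=H\cdot L+\chi(\mcO_X).
\end{equation}

\emph{The last two columns.} The surface $W$ is finite over the surface $Y$ of Lemma \ref{lem:noether}. So, for any $q$,
\begin{equation}\label{eqn:divides}
d\mid\mu H_W^2,\qquad \mu\mid12\chi(\mcO_X).
\end{equation}
Now let $q=0$. Then $\mu\mid4$ if $p=2$ and $\mu\mid3$ if $p=3$, which gives the column for $d$. Proposition \ref{pro:effective} shows that $h^0(D)=0$, so $h^1(D)=-\chi(D)$. Rows (1) and (2) now follow from \eqref{eqn:three}.

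In row (5), the ample divisor $D+H\equiv-K_X$ satisfies (N). By what we have proved, either $h^1(D+H)=0$, or $D+H$ is in row (3) and $h^1(D+H)=1$. So $-1\leq\chi(D+H)=\chi(D)+d$.

In row (7), the ample divisor $L\equiv-K_X/2$ satisfies (N) and fits no row, so $h^1(L)=0$. By \eqref{eqn:odd}, $0\leq\chi(L)=\chi(D)+d/2$.
\end{proof}

\begin{theorem}\label{thm:main}
Let $k$ be an arbitrary field of characteristic $p>0$ and $D$ an adjoint divisor on $X$.
\begin{enumerate}
\item Let $X$ be a regular del Pezzo surface. Then Kawamata-Viehweg vanishing holds on $X$ if and only if $q=0$ and $d\leq9$. If $q=0$ and $d>9$, then $p=2$ and $d\in\{12,16\}$. In all cases $h^1(D)\leq\max\{1,q\}$.
\item If $X$ is of del Pezzo type and $D\geq0$, then $h^1(D)\leq q$, with equality for the adjoint divisor $D=0$.
\item Let $X$ be a canonical weak del Pezzo surface. Then $h^1(D)=0$ if $p\geq5$, $h^1(D)\leq\max\{2,q\}$ if $p=3$, and $h^1(D)\leq5$ if $p=2$ and $q=0$.
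\end{enumerate}
\end{theorem}

\begin{proof}
Part (2) is Proposition \ref{pro:effective}. Until the last paragraph we assume that $k$ is separably closed.

We prove (3). By Lemma \ref{lem:mmp} we may assume that $(X,D)$ is as in Theorem \ref{thm:list}. The table gives everything except the case $p=3$, $q>0$. In that case $H\cdot L$ equals $d$ in row (1) and $d/2$ in row (2). By \eqref{eqn:divides} it is a power of $3$ dividing $3(q-1)$. Then \eqref{eqn:three} shows that $q-1$ is odd, so $H\cdot L\leq3(q-1)$ and $-\chi(D)\leq q-1$. As $h^0(D)\leq1$, we get $h^1(D)\leq q$.

We turn to (1). Suppose that $h^1(D)\neq0$, and let $f:X\to X'$ and $D'$ be as in Lemma \ref{lem:mmp}. Since $X'$ is regular, $L_W$ is Cartier. So either $D'\equiv0$, and then $h^1(D')=q-1+h^0(D')\leq q$, or we are in row (3) or (6), and then $h^1(D')=1$. This proves the bound.

Assume in addition that $q=0$. Then $\chi(D')<0$, so the Cartier divisor $D'$ is not nef. We are therefore in row (6), with $p=2$ and $W=\mbP^2$. From $-1=\chi(D')=1-K_{X'}^2/8$ we get $K_{X'}^2=16$. Computing the square of the pullback of $K_{X'}$ to $Z$ gives $[k':k]=8$.

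We now determine $f$. It is a sequence of blow-ups of closed points. No center lies on an earlier exceptional curve, because $-K_X$ would have degree $\leq0$ on the strict transform of that curve. So $f$ is the blow-up of a finite reduced subscheme $P$, and $K_X^2=16-\deg P$. The morphism $W\to X'$ is flat, and the preimage $P_W$ has length $2\deg P/8$. Thus $W\times_{X'}X$ is the blow-up of $P_W$, and the pullback of $-K_X$ to it is the ample line bundle $\mathcal I_{P_W}\cdot\mcO(2)$. If $P_W$ had length at least $2$, some line would meet it in length at least $2$, and this bundle would have degree $\leq0$ on the strict transform of that line. So there are two possibilities. Either $X=X'$ and $K_X^2=16$, or $P$ is a point of degree $4$ and $K_X^2=12$. In the second case $W\times_{X'}X=\Sigma_1$, so $X$ has only one curve of negative self-intersection.

We have shown that the vanishing holds if $q=0$ and $d\leq9$. If $q>0$, it fails for $D=0$. Suppose that $q=0$ and $d\geq10$. Contract curves of negative self-intersection to get $g:X\to X''$ with $X''$ as in Proposition \ref{pro:large}. Then $K_X+g^*A$ is adjoint and $h^1(K_X+g^*A)=h^1(X'',-A)\neq0$. So the vanishing fails, and the previous two paragraphs give $p=2$ and $d\in\{12,16\}$.

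Finally let $k$ be arbitrary, with separable closure $k^s$. All claims follow by base change, except that the vanishing fails over $k$ itself when $q=0$ and $d\geq10$. On $X_{k^s}$ take $f$ and $L$ as above and put $N=f^*L$. This divisor is nef and big, and $h^1(-N)=1$. Its numerical class is Galois invariant, because $f$ is the identity or contracts the unique negative curve. A numerically trivial line bundle on $X_{k^s}$ has $\chi=1$ and $h^2=0$, so it is trivial. Hence the linear equivalence class of $N$ is invariant. Let $N$ be defined over a finite Galois extension $k_1/k$, and fix $0\neq v\in H^1(X_{k_1},-N)$. Each element of the Galois group lifts to $\mcO(-N)$, uniquely up to $k_1^*$, and exactly one lift fixes $v$. These lifts form a descent datum. So $N$ descends to $X$, and $H^1(X,K_X+N)\neq0$.
\end{proof}

\begin{corollary}\label{cor:separable}
Let $X$ be a canonical del Pezzo surface with $p=3$ and $q=0$. If the residue fields of the non-regular points of $X$ are separable over $k$, then Kawamata-Viehweg vanishing holds on $X$.
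\end{corollary}

\begin{proof}
We may assume that $k$ is separably closed, so the non-regular points are $k$-rational. The contractions of Lemma \ref{lem:mmp} are $K_X$-negative, so every non-regular point of $X'$ is the image of a non-regular point of $X$. Hence, if the vanishing fails, we may assume that we are in row (1) or (2). In both rows $L$ is not Cartier: in row (2) $L_W$ is not Cartier, and in row (1) we have $\chi(D)\neq1$. By Lemma \ref{lem:cover}(3), $Z$ has a $k$-point, so $k'=k$. Then $3d=H_W^2\leq2$, which is absurd.
\end{proof}

\section{Examples}\label{sec:examples}

\begin{example}[Rows (1)--(8) occur, and $h^1=2$ for $p=3$]\label{ex:quotients}
Let $k'=\mbF_p(a,b,c)$, with $c$ omitted for $X_2$ and $X_6$ below, and let $k=k'^p$. Let $S=k'[x,y,z]$ have weights $(1,1,n)$, and put $Z=\Proj S$. For each of the following $k$-derivations $\delta$, of degree $l$, put $R=\ker\delta$ and $X=\Proj R$.
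\[
\begin{array}{c|c|c|l|c|c|c}
X&p&n&\hfil\delta&l&d&\text{rows}\\ \hline
X_1&3&1&x\partial_a+y\partial_b+z\partial_c&1&9&(1)\\
X_2&3&2&x\partial_a+y\partial_b+z\partial_x&1&6&(2)\\
X_3&2&1&x^2\partial_a+y^2\partial_b+z^2\partial_c&2&4&(3),(5)\\
X_4&2&2&x^2\partial_a+y^2\partial_b+z\partial_c&2&8&(4),(7)\\
X_5&2&1&x\partial_a+y\partial_b+z\partial_c&1&16&(6)\\
X_6&2&3&x^2\partial_a+y^2\partial_b+z\partial_x&2&6&(8)
\end{array}
\]
The regular surfaces $X_1,X_3,X_5$ are of the kinds constructed in \cite{Tan26}.

In each case $\delta^p=0$, the ring $R$ is normal, and $R_0=k$. Let $w$ run through $a,b,c$, except that for $X_2$ it runs through $ax,b,x$ and for $X_6$ through $a,b,x$. The three elements $f=\delta(w)$ lie in $R$ and have no common zero on $Z$. The element $t=w/f$ has degree $-l$ and $\delta t=1$, so $S_f=\bigoplus_{r<p}R_ft^r$.

Away from the vertex of $Z$ (everywhere, if $n=1$), the ring $R$ has non-vanishing elements whose degrees generate $\mbZ$. For $X_2$ use $y,x^3,z,x^2+az$. For $X_6$ use $y,x^2,z,x^3+az$. In the other cases use the variables of weight one. So on this locus $\mcO_X(1)$ is invertible, $\pi:Z\to X$ is flat, and $X$ is regular.

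For $n>1$, the ring $k'[x,y]$ is free over the $\mbZ/n$-graded ring $\bar R=R/(z-1)$, which is therefore regular. For $X_2$ and $X_6$ we have $\bar R/(x^p)=k'[y]$, so $x^p,y$ are parameters at the vertex. For $X_4$ the parameters are $x,y$. Their weights are $-1$ and $1$ modulo $n$, so $X$ has an $A_{n-1}$ point there.

It follows that $\pi$ is the cover of Lemma \ref{lem:cover} for $L=\mcO_X(l)$ and the cocycle formed by the differences of the elements $t$. Its class is non-zero, since $H^0(\mcO_Z(-l))=0$. We get $H_Z=\mcO(n+2-(p-1)l)$. So $X$ is a canonical del Pezzo surface of the stated degree, and $D=K_X+L$ realizes the first row listed, after base change to $k^s$.

On $X_3$ we have $8=\chi(\mcO_X)+\chi(\mcO_X(2))=2\chi(\mcO_X)+12$, so $q=3$. Thus $D=0$ is not in row (4), and it must be in row (5). On $X_4$ the sheaf $\pi_*\mcO_Z(-1)$ is acyclic, so $h^1(\mcO_X(-1))=h^0(\mcO_X(1))\geq2$. This excludes row (6) and gives row (7).

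On $X_2$ the sheaf $\mcO_X(-2)$ is invertible and numerically equivalent to $K_X$, so its Euler characteristic is $\chi(\mcO_X)$. As $\pi_*\mcO_Z(-2)$ is acyclic, $2\chi(\mcO_X)=-\chi(-L)=h^1(-L)>0$. Therefore $q=0$ and $h^1(K_X+L)=2$.
\end{example}

\begin{example}[Degree $12$, and $h^1=5$ for $p=2$]
The surface $X_5$ has $q=h^0(D)=0$ by Theorem \ref{thm:list}. Put $A=\mcO_{X_5}(1)$. The points
\[ P_1=(1:c:0),\qquad P_2=(0:1:a),\qquad P_3=(b:0:1) \]
of $Z=\mbP^2_{k'}$ are not collinear, and their ideals are stable under $\delta$. For instance $\delta(y+cx)=xz$. A $\delta$-stable ideal of $S_f=R_f\oplus R_ft$ is extended from $R_f$. So $P_i$ is the scheme-theoretic preimage of a point $x_i\in X_5$ of degree $4$. The anticanonical class of the blow-up of $x_1$ pulls back to an ample class on $\Sigma_1$. This blow-up is thus a regular del Pezzo surface of degree $12$ with $q=0$.

Let $V$ be the blow-up of all three points $x_i$, with exceptional curves $E_i$. It is covered by the blow-up of $Z$ at the $P_i$, where $-K_V$ becomes $2h-e_1-e_2-e_3$ in the usual notation. This class is nef and big, and it is trivial exactly on the strict transforms $\ell_1,\ell_2,\ell_3$ of the lines joining the $P_i$. The line $P_1P_2$ has equation $\lambda=acx+ay+z$, which does not divide $\delta\lambda=x(cx+y+az)$. By cyclic symmetry, none of the three lines is $\delta$-stable. So the image $\Gamma_i\subset V$ of $\ell_i$ pulls back to $2\ell_i$, and $\ell_i\to\Gamma_i$ is birational. We find $\Gamma_i^2=-16$, so $\chi(\mcO_{\Gamma_i})=8=\chi(\mcO_{\ell_i})$. Hence the $\Gamma_i$ are disjoint regular curves.

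The divisor $N=3A-2\sum E_i$ is numerically equivalent to $\frac12\sum\Gamma_i$, so it is adjoint. We have $N^2=-12$ and $K_V\cdot N=0$, so $\chi(N)=-5$. By Theorem \ref{thm:main}, $h^1(N)=5$. As $N\cdot\Gamma_i<0$, Lemma \ref{lem:mmp} contracts the $\Gamma_i$. The result is a canonical del Pezzo surface of degree $4$ with $q=0$, carrying a $\mbZ$-divisor $D\equiv0$ with $h^1(D)=5$.
\end{example}

\begin{example}[A geometrically integral counterexample for $p=3$]
Let $k=\mbF_3(\alpha)$ and $g_\pm=\alpha s^3\pm\alpha^{-1}t^3$. Let $X\subset\mbP(1,1,2,3)$, with coordinates $s,t,x,y$, be the sextic
\[ y^2=x^3+g_+^2=(x+st)^3+g_-^2. \]
It is geometrically integral, with $H=\mcO_X(1)$ and $q=0$. The derivations $\partial_y$ and $\partial_\alpha$ show that $X$ is regular outside the two closed points where $y=g_+g_-=0$. At the first, $x,y,g_+$ are regular parameters of the ambient space and the equation is $(y-g_+)(y+g_+)=x^3$. This is an $A_2$ point, and so is the second. Hence $X$ is a canonical del Pezzo surface.

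The curves $C_+=\{x=0,\ y=g_+\}$ and $C_-=\{x=-st,\ y=g_-\}$ are copies of $\mbP^1_k$ which meet in one reduced rational point. The function $y-g_\pm$ shows that $3C_\pm\sim3H$. So $D=2H-C_+-C_-$ is numerically trivial, and hence adjoint. Since $h^0(X,\mcO(2))=4$ and $h^0(C_+\cup C_-,\mcO(2))=5$, we have $H^1(X,\mcO_X(D))\neq0$.
\end{example}

\begin{thebibliography}{Tan18b}
\bibitem[ABL22]{ABL22} E. Arvidsson, F. Bernasconi and J. Lacini, \emph{On the Kawamata-Viehweg vanishing theorem for log del Pezzo surfaces in positive characteristic}, Compos. Math. 158 (2022).
\bibitem[BM24]{BM24} F. Bernasconi and G. Martin, \emph{Bounding geometrically integral del Pezzo surfaces}, arXiv:2306.07000.
\bibitem[BT24]{BT24} F. Bernasconi and H. Tanaka, \emph{Geometry and arithmetic of geometrically integral regular del Pezzo surfaces}, arXiv:2408.11378.
\bibitem[Bhu25]{Bhu25} S. Bhutani, \emph{On Kawamata-Viehweg vanishing for surfaces of del Pezzo type over imperfect fields}, arXiv:2509.18397.
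\bibitem[CT19]{CT19} P. Cascini and H. Tanaka, \emph{Purely log terminal threefolds with non-normal centres in characteristic two}, Amer. J. Math. 141 (2019).
\bibitem[Das21]{Das21} O. Das, \emph{Kawamata-Viehweg vanishing theorem for del Pezzo surfaces over imperfect fields of characteristic $p>3$}, Osaka J. Math. 58 (2021); arXiv:1709.03237.
\bibitem[Eke88]{Eke88} T. Ekedahl, \emph{Canonical models of surfaces of general type in positive characteristic}, Publ. Math. IH\'ES 67 (1988).
\bibitem[Eno23]{Eno23} M. Enokizono, \emph{Vanishing theorems and adjoint linear systems on normal surfaces in positive characteristic}, Pacific J. Math. 324 (2023).
\bibitem[Ful98]{Ful98} W. Fulton, \emph{Intersection theory}, second edition, Springer, 1998.
\bibitem[KN22]{KN22} T. Kawakami and M. Nagaoka, \emph{Pathologies and liftability of Du Val del Pezzo surfaces in positive characteristic}, Math. Z. 301 (2022).
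\bibitem[KiN82]{KiN82} T. Kimura and H. Niitsuma, \emph{On Kunz's conjecture}, J. Math. Soc. Japan 34 (1982).
\bibitem[Kol96]{Kol96} J. Koll\'ar, \emph{Rational curves on algebraic varieties}, Springer, 1996.
\bibitem[Kol13]{Kol13} J. Koll\'ar, \emph{Singularities of the minimal model program}, Cambridge University Press, 2013.
\bibitem[Lip69]{Lip69} J. Lipman, \emph{Rational singularities, with applications to algebraic surfaces and unique factorization}, Publ. Math. IH\'ES 36 (1969).
\bibitem[Mad16]{Mad16} Z. Maddock, \emph{Regular del Pezzo surfaces with irregularity}, J. Algebraic Geom. 25 (2016).
\bibitem[PW22]{PW22} Z. Patakfalvi and J. Waldron, \emph{Singularities of general fibers and the LMMP}, Amer. J. Math. 144 (2022).
\bibitem[Ram72]{Ram72} C. P. Ramanujam, \emph{Remarks on the Kodaira vanishing theorem}, J. Indian Math. Soc. 36 (1972).
\bibitem[Sch07]{Sch07} S. Schr\"oer, \emph{Weak del Pezzo surfaces with irregularity}, Tohoku Math. J. 59 (2007).
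\bibitem[Tan18a]{Tan18a} H. Tanaka, \emph{Minimal model program for excellent surfaces}, Ann. Inst. Fourier 68 (2018).
\bibitem[Tan18b]{Tan18b} H. Tanaka, \emph{Behavior of canonical divisors under purely inseparable base changes}, J. Reine Angew. Math. 744 (2018).
\bibitem[Tan21]{Tan21} H. Tanaka, \emph{Invariants of algebraic varieties over imperfect fields}, Tohoku Math. J. 73 (2021).
\bibitem[Tan26]{Tan26} H. Tanaka, \emph{Unboundedness of regular del Pezzo surfaces over imperfect fields}, arXiv:2611.24087.
\end{thebibliography}

\end{document}
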